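\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cov}{\operatorname{cov}}

\title{The Separable Quotient Problem for $C_k(X)$ and $C_p(X)$ over Arbitrary Tychonoff Spaces Is Independent of ZFC}
\author{Claude}
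\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rosenthal, every infinite-dimensional Banach space $C(K)$ has an infinite-dimensional separable quotient. The problem of K\k{a}kol and Saxon asks whether this extends to the continuous functions on an arbitrary infinite Tychonoff space $X$, with the compact-open or the pointwise topology. We show that ZFC decides neither question. First, we construct a model, without large cardinals, in which $C_k(X)$ and $C_p(X)$ have infinite-dimensional separable metrizable quotients for \emph{every} infinite Tychonoff space $X$. Second, assuming $\cov(\mathcal M)=\cont$, and hence under the Continuum Hypothesis or Martin's Axiom, we construct an infinite separable countably compact space $X$ for which $C_k(X)=C_p(X)$ has no infinite-dimensional separable quotient. The positive result rests on a dichotomy for families of bounded sequences, and on a method of diagonalizing $\aleph_1$ stochastically independent subsets of $\N$ while preserving a family of $\aleph_1$ reals that no slalom can guess.
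\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 54C35, 46E10, 03E35; Secondary 46A03, 03E17, 54A35.

\medskip
\noindent\textbf{Key words and phrases.}
Separable quotient, metrizable quotient, $C_p$-space, compact-open topology, Josefson--Nissenzweig property, countably compact space, Laver forcing.

\section{Introduction}

Throughout, vector spaces are real, quotients are taken by closed linear subspaces, and $\N=\{1,2,\ldots\}$. For a Tychonoff space $X$, we write $C_p(X)$ and $C_k(X)$ for $C(X)$ with the pointwise and the compact-open topology, and $C_b(X)$ for the bounded continuous functions.

The dual of $C_p(X)$ is the space $L(X)$ of finitely supported signed measures $\mu=\sum_x\alpha_x\delta_x$, and we put $\|\mu\|=\sum_x|\alpha_x|$. A \emph{block sequence} on a set $D$ is a sequence of finitely supported measures of norm one whose supports are pairwise disjoint subsets of $D$. The cardinals $\mathfrak h$, $\mathfrak b$, $\cov(\mathcal N)$ and $\cov(\mathcal M)$ have their usual meaning, see \cite{Blass}. Recall that $\mathfrak h\le\mathfrak b\le\cont$.

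Rosenthal \cite{Rosenthal} proved that $c_0$ or $\ell_2$ is a quotient of the Banach space $C(K)$ whenever $K$ is infinite and compact. K\k{a}kol and Saxon \cite{KSaxon} began a systematic study of what remains of this theorem for general function spaces. Its main question is the following; the metrizable version comes from \cite{BKS18}.

\begin{problem}[K\k{a}kol--Saxon]\label{prob}
Let $X$ be an infinite Tychonoff space. Must $C_k(X)$ have an infinite-dimensional separable quotient? Must $C_p(X)$ have one? Can these quotients be chosen metrizable?
\end{problem}

For $C_k(X)$ a separable quotient exists when the space is barrelled, although there are barrelled spaces without one; see \cite{KSaxon,KST}. For $C_p(X)$ one exists if $X$ is not pseudocompact \cite{KSaxon}, if $X$ contains an infinite discrete $C^*$-embedded set \cite{BKS18}, or if $C_p(X)$ has the Josefson--Nissenzweig property \cite{BKS19}. The last property means that some sequence of norm-one elements of $L(X)$ tends to zero on $C(X)$. It is equivalent to $C_p(X)$ containing a complemented copy of $(c_0)_p$, the space $c_0$ with the topology of $\R^\N$. Further reductions were obtained in \cite{KS18,SilberSobota}. K\k{a}kol and \'Sliwa \cite{KS26} showed that no other non-zero symmetric sequence ideal in $c_0$ is a continuous linear image of a $C_p$-space, so the $\ell_2$-alternative of Rosenthal has no direct pointwise counterpart.

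The work closest to ours is that of Kania and K\k{a}kol \cite{KK}. Under $\diamondsuit$ they constructed an infinite compact space $K$ such that $C_p(K)$ has no infinite-dimensional separable quotient, and they obtained a positive answer for compacta of weight less than $\cov(\mathcal N)$. Their results concern compact spaces, for which the question about $C_k$ is settled by Rosenthal's theorem, and they give no model with an unrestricted positive answer.

This paper settles Problem~\ref{prob} for both topologies. Its main result places no restriction on $X$.

\begin{theorem}\label{thm:main}
If ZFC is consistent, then so is ZFC together with the following statement: for every infinite Tychonoff space $X$, both $C_k(X)$ and $C_p(X)$ have infinite-dimensional separable metrizable quotients.
\end{theorem}

The usual forcing axioms give the opposite answer.

\begin{theorem}\label{thm:example}
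Assume $\cov(\mathcal M)=\cont$. There is an infinite separable zero-dimensional countably compact space $X$, all of whose compact subsets are finite, such that $C_k(X)=C_p(X)$ has no infinite-dimensional separable quotient.
\end{theorem}

\begin{corollary}\label{cor:independent}
If ZFC is consistent, then every question in Problem~\ref{prob} is independent of ZFC. All of them have negative answers under the Continuum Hypothesis and under Martin's Axiom.
\end{corollary}

The proof of Theorem~\ref{thm:main} also yields a topological alternative to the Josefson--Nissenzweig property.

\begin{corollary}\label{cor:cube}
In the model of Theorem~\ref{thm:main}, let $X$ be an infinite countably compact Tychonoff space. Then $C_p(X)$ contains a complemented copy of $(c_0)_p$, or $X$ maps continuously onto $[0,1]^{\omega_1}$.
\end{corollary}

The central difficulty in Theorem~\ref{thm:main} is the lack of compactness. In a compact space one can prescribe the values of uncountably many independent functions at a single point. A general space need not contain such points. We therefore build the quotient of $C_p(X)$ from measures supported in an arbitrary infinite subset of $X$ given in advance. This requires pseudo-intersections of certain uncountable families of subsets of $\N$. The standard forcing for that purpose adds Cohen reals, and iterating it leads to the hypothesis of Theorem~\ref{thm:example}. Section~\ref{sec:model} develops a substitute.

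We now state the principle from which the positive answer will follow. Let $\Sigma_n=(\mathbb Z/2\mathbb Z)^{n^2}$ and $\Sigma=\prod_{n}\Sigma_n$. For $c\in\N$, let $\Sl_c$ be the compact metrizable space of all sequences $S=(S(n))_{n\in\N}$ with
\[
 S(n)\subseteq\Sigma_n,\qquad |S(n)|\le2^{cn}.
\]
The elements of $\bigcup_c\Sl_c$ are called \emph{slaloms}. A point $y\in\Sigma$ \emph{avoids $S$ from $k$} if $y(n)\notin S(n)$ for all $n\ge k$. It \emph{evades} $S$ if it avoids $S$ from some $k$.

For a family $(C_\xi)_{\xi<\omega_1}$ of subsets of $\N$ and a finite set $J\subseteq\omega_1$, put $C_J=\bigcap_{\xi\in J}C_\xi$, with $C_\emptyset=\N$. The family is \emph{asymptotically independent} if there are finitely supported probability measures $\nu_m$ on $\N$ and numbers $r_\xi>0$ such that
\begin{equation}\label{eq:asind}
 \lim_m\nu_m(\{i\})=0\quad(i\in\N),\qquad
 \lim_m\nu_m(C_J)=\prod_{\xi\in J}r_\xi\quad(J\subseteq\omega_1\text{ finite}).
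\end{equation}

\begin{definition}
The principle \textup{(P)} is the conjunction of the following statements.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\mathfrak h>\aleph_1$.
\item $\cov(\mathcal N)>\aleph_1$.
\item For every asymptotically independent family $(C_\xi)_{\xi<\omega_1}$ there is an infinite set $B\subseteq\N$ such that $B\setminus C_\xi$ is finite for all $\xi$.
\item There is a family $(y_\xi)_{\xi<\omega_1}$ in $\Sigma$ such that every slalom is evaded by some $y_\xi$.
\end{enumerate}
\end{definition}

\begin{remark}
Martin's Axiom with $\cont>\aleph_1$ implies \textup{(P1)--(P3)}. By Theorem~\ref{thm:example}, these three statements do not suffice for a positive answer to Problem~\ref{prob}.
\end{remark}

We shall use three elementary facts about slaloms.

\begin{lemma}\label{lem:slaloms}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A coordinatewise union of finitely many slaloms is a slalom. If $S_k\in\Sl_c$ for all $k$, then $n\mapsto\bigcup_{k\le n}S_k(n)$ belongs to $\Sl_{c+1}$.
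\item Let $\pi$ be a map from a finitely additive probability space $(\Omega,\mu)$ into $\Sl_c$ with measurable coordinates. Then
\[
 S^\mu(n)=\bigl\{a\in\Sigma_n:\mu(\{i:a\in\pi(i)(n)\})>2^{-n}\bigr\}
\]
defines an element of $\Sl_{c+1}$.
\item Any countable set of slaloms is evaded by a single $y\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. Part (ii) holds because $\sum_a\mu(\{i:a\in\pi(i)(n)\})\le2^{cn}$. Part (iii) follows by diagonalization, since $2^{cn}/|\Sigma_n|\to0$ for each $c$.
\end{proof}

\section{Theorem \ref{thm:model} and its proof}\label{sec:model}

The set-theoretic part of the main theorem is the following.

\begin{theorem}\label{thm:model}
Assume GCH. Some proper forcing which preserves cardinals forces \textup{(P)}.
\end{theorem}

We obtain (P3) by Laver forcing with suitably chosen ultrafilters. B\l aszczyk and Shelah \cite{BS} characterized the ultrafilters for which this forcing adds no Cohen reals, and Horvath and \"Ozalp \cite{HO} studied those for which it has the Laver property. We use a quantitative condition of a similar kind. It makes sense for measures as well, and it can be passed from a measure to an ultrafilter.

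A \emph{charge} is a finitely additive probability on $\mathcal P(\N)$. Ultrafilters are regarded as $\{0,1\}$-valued charges, and $\mu(B\mid G)=\mu(B\cap G)/\mu(G)$. For $\pi:\N\to\Sl_c$, $y\in\Sigma$ and $k\in\N$, put
\[
 E(\pi,y,k)=\{i\in\N: y(n)\in\pi(i)(n)\text{ for some }n\ge k\}.
\]

\begin{definition}
A charge $\mu$ is \emph{tame} if for every $c$ and every $\pi:\N\to\Sl_c$ there is a slalom $S$ such that $\lim_k\mu(E(\pi,y,k))=0$ for every $y$ which evades $S$.
\end{definition}

\begin{lemma}\label{lem:selective}
Let $\V$ be a selective ultrafilter and let $\nu_m$ be finitely supported probability measures on $\N$. Then the charge $\mu=\lim_{m\to\V}\nu_m$ is tame. In particular, $\V$ is tame.
\end{lemma}

\begin{proof}
Fix $\pi:\N\to\Sl_c$ and put $E_{n,a}=\{i:a\in\pi(i)(n)\}$. By selectivity there is $\{m_1<m_2<\cdots\}\in\V$ such that
\[
 |\nu_{m_j}(E_{n,a})-\mu(E_{n,a})|\le2^{-n}\qquad(n\le j,\ a\in\Sigma_n).
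\]
By Lemma~\ref{lem:slaloms}, $S(n)=S^\mu(n)\cup\bigcup_{j\le n}S^{\nu_{m_j}}(n)$ defines a slalom. If $a\notin S(n)$, then $\nu_{m_j}(E_{n,a})\le2^{1-n}$ for every $j$. Suppose that $y$ avoids $S$ from $k$. Each $\nu_{m_j}$ is countably additive, so $\nu_{m_j}(E(\pi,y,k))\le2^{2-k}$ for every $j$. The same bound then holds for $\mu$. For the last assertion take $\nu_m=\delta_m$.
\end{proof}

\begin{lemma}\label{lem:ultrafilter}
Assume CH. Every asymptotically independent family $(C_\xi)_{\xi<\omega_1}$ is contained in a tame free ultrafilter.
\end{lemma}

\begin{proof}
Let $\nu_m$ and $r_\xi$ be as in \eqref{eq:asind}. Selective ultrafilters exist under CH, so Lemma~\ref{lem:selective} gives a tame charge $\mu$ which vanishes on finite sets and satisfies $\mu(C_J)=\prod_{\xi\in J}r_\xi$.

We first note that, for every countable $\mathcal B\subseteq\mathcal P(\N)$ and all sufficiently large $\gamma<\omega_1$,
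\begin{equation}\label{eq:indep}
 \mu(B\cap C_I\cap C_J)=\mu(B\cap C_I)\,\mu(C_J)
\end{equation}
whenever $B\in\mathcal B$ and the sets $I\subseteq\gamma$, $J\subseteq\omega_1\setminus\gamma$ are finite. Indeed, the functions $w_F=\prod_{\xi\in F}(1_{C_\xi}-r_\xi)$, for finite $F\subseteq\omega_1$, are pairwise orthogonal with respect to $\mu$. By Bessel's inequality, only countably many $F$ satisfy $\mu(1_Bw_F)\ne0$ for some $B\in\mathcal B$. If $\gamma$ contains all these sets, then expanding $1_{C_I}1_{C_J}$ in the functions $w_F$ gives \eqref{eq:indep}.

Call a sequence $\mathbf G=(G_k)$ of sets of positive charge \emph{admissible} if
\[
 \liminf_k\mu(C_J\mid G_k)>0\qquad(J\subseteq\omega_1\text{ finite}).
\]
Associate with it the proper ideal
\[
 \mathcal I(\mathbf G)=\{B\subseteq\N:\sup_k k\,\mu(B\mid G_k)<\infty\},
\]
which contains the finite sets. Write $\mathbf G\preceq\mathbf H$ if for all but finitely many $k$ there is $j\ge k$ with
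\[
 k\,\mu(\,\cdot\mid G_k)\le j\,\mu(\,\cdot\mid H_j).
\]
This relation is reflexive and transitive, and it implies $\mathcal I(\mathbf G)\supseteq\mathcal I(\mathbf H)$. A subsequence of an admissible sequence is admissible and lies $\preceq$-below it.

By CH we can list the subsets of $\N$ as $(B_\alpha)_{\alpha<\omega_1}$, and the maps from $\N$ into the spaces $\Sl_c$ as $(\pi_\alpha)_{\alpha<\omega_1}$. We construct a $\preceq$-decreasing chain of admissible sequences $\mathbf G^\alpha$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\mathcal I(\mathbf G^\alpha)$ contains $\N\setminus C_\alpha$ and one of the sets $B_\alpha$, $\N\setminus B_\alpha$;
\item there is a slalom $S$ such that $E(\pi_\alpha,y,k_0)\in\mathcal I(\mathbf G^\alpha)$ whenever $y$ avoids $S$ from $k_0$.
\end{enumerate}
The union of the ideals $\mathcal I(\mathbf G^\alpha)$ is then a maximal ideal, and its dual ultrafilter is as required.

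At stage $\alpha$, write $\pi=\pi_\alpha:\N\to\Sl_c$. Choose $\mathbf H^1\succeq\mathbf H^2\succeq\cdots$ cofinal in the chain constructed so far, allowing repetitions. If $\alpha=0$, put $H^l_j=\N$ for all $l,j$. Let $\mathcal P_k$ be the finite partition of $\N$ determined by membership in $B_\alpha$ and by the values $\pi(i)(n)$, $n<k$. Take $\gamma>\alpha$ such that \eqref{eq:indep} holds for all the sets $H^l_j\cap P$ with $P\in\bigcup_k\mathcal P_k$. Write $\gamma$ as an increasing union of finite sets $J_k$.

Given $k$, choose $j\ge k$ so large that
\[
 j\,\mu(C_{J_k}\mid H^k_j)\ge k|\mathcal P_k|
\]
and that for each $l\le k$ there is $j'\ge j$ with $j\,\mu(\,\cdot\mid H^k_j)\le j'\mu(\,\cdot\mid H^l_{j'})$. For some $P\in\mathcal P_k$, the set $G_k=H^k_j\cap C_{J_k}\cap P$ satisfies $j\,\mu(G_k\mid H^k_j)\ge k$. Therefore
\[
 k\,\mu(\,\cdot\mid G_k)\le j\,\mu(\,\cdot\mid H^k_j).
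\]
It follows that $(G_k)\preceq\mathbf H^l$ for every $l$. If $J$ is finite and $J\cap\gamma\subseteq J_k$, then \eqref{eq:indep} gives $\mu(C_J\mid G_k)=\mu(C_{J\setminus\gamma})>0$. So $(G_k)$ is admissible. Moreover, $G_k\subseteq C_\alpha$ for large $k$.

Pass to a subsequence such that either all $G_k$ lie in $B_\alpha$ or all miss $B_\alpha$. By compactness of $\Sl_c$, we may also arrange that some $T\in\Sl_c$ satisfies
\begin{equation}\label{eq:constant}
 \pi(i)(n)=T(n)\qquad(i\in G_k,\ n<k).
\end{equation}
Let $\mathbf G^\alpha$ be this subsequence. Then (a) holds.

To prove (b), let $S_0$ witness the tameness of $\mu$ for $\pi$, and consider the slalom
\[
 S(n)=S_0(n)\cup T(n)\cup\bigcup_{k\le n}S^{\mu(\cdot\mid G_k)}(n).
\]
Let $y$ avoid $S$ from $k_0$, and let $m>k\ge k_0$. By \eqref{eq:constant}, the sets $E(\pi,y,k_0)$ and $E(\pi,y,k)$ have the same intersection with $G_k$. Hence
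\[
 \mu(E(\pi,y,k_0)\mid G_k)\le\sum_{n=k}^{m-1}2^{-n}+\frac{\mu(E(\pi,y,m))}{\mu(G_k)}.
\]
The last term tends to zero as $m\to\infty$, because $y$ evades $S_0$. So the left-hand side is at most $2^{1-k}$, which proves (b).
\end{proof}

We next state the preservation theorem that we need. Code a slalom $S\in\Sl_c$ by the element of $\omega^\omega$ whose term number $0$ is $c$ and whose term number $n$ codes $S(n)$. The set of codes is closed. The relations ``$y$ avoids $S$ from $k$'' are arithmetical, increase with $k$, and are closed in $S$. Together with Lemma~\ref{lem:slaloms}(iii), these are the standing assumptions of \cite[Section~2]{GK}.

Say that $y$ \emph{covers} a countable model $M\prec H(\chi)$ if $y$ evades every slalom in $M$. A forcing $\mathbb P$ is \emph{preserving} if the following holds. Suppose that $\mathbb P\in M$, that $y$ covers $M$, and that $M$ contains a sequence of conditions $p\ge p_1\ge p_2\ge\cdots$, names $\dot S_1,\ldots,\dot S_l$ for slaloms, and slaloms $S_1,\ldots,S_l$, such that $p_m$ forces the codes of $\dot S_j$ and $S_j$ to agree below $m$. Then some $M$-generic condition $q\le p$ forces that $y$ covers $M[\dot G]$ and that, for all $j$ and $k$, if $y$ avoids $S_j$ from $k$ then $y$ avoids $\dot S_j$ from $k$.

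Shelah's preservation theorem, in the form proved by Goldstern and Kellner \cite[Theorem~2.4]{GK}, says that a countable support iteration of proper preserving forcings has a dense subset which is preserving. Every countable model is covered by some $y$. Consequently,
\begin{equation}\label{eq:preservation}
 \begin{gathered}
 \text{after such an iteration, every slalom is evaded}\\
 \text{by some $y\in\Sigma$ from the ground model.}
 \end{gathered}
\end{equation}

For a free ultrafilter $\U$, the forcing $\mathbb L(\U)$ consists of the trees $p\subseteq\N^{<\omega}$ with a stem $s$ such that $\{i:t^\frown i\in p\}\in\U$ whenever $s\subseteq t\in p$. It is ordered by inclusion. Conditions with the same stem are compatible, so $\mathbb L(\U)$ is ccc. The range of the generic branch is an infinite set almost contained in every member of $\U$.

\begin{lemma}\label{lem:preserving}
The following forcings are preserving: every $\sigma$-closed forcing, random forcing, and $\mathbb L(\U)$ for every tame free ultrafilter $\U$.
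\end{lemma}

\begin{proof}
Fix data as in the definition. For a $\sigma$-closed forcing, take a lower bound of $(p_m)$ in $M$ and extend it to an $M$-generic condition. This condition forces that $\dot S_j=S_j$ and that $M[\dot G]$ has the same reals as $M$.

The other two forcings are ccc, so all their conditions are $M$-generic. We claim that for each name $\dot S\in M$ for an element of a fixed $\Sl_c$:
\begin{enumerate}[label=(\alph*)]
\item every condition forces that $y$ evades $\dot S$;
\item $M$ contains a map $p\mapsto T_p\in\Sl_{c+1}$ such that, if $y$ avoids $T_p$ from $m\ge2$, then some $q\le p$ forces that $y$ avoids $\dot S$ from $m$.
\end{enumerate}

Let us see why this suffices. Given any name in $M$ for a slalom and any $c$, apply (a) to the name which equals it if it lies in $\Sl_c$ and is the empty slalom otherwise. This shows that $y$ is forced to cover $M[\dot G]$. Next, $p_1$ decides the constants of $\dot S_1,\ldots,\dot S_l$, so there is a name $\dot S$ as in the claim which $p_1$ forces to be their union. The slalom $n\mapsto\bigcup_{m\le n}T_{p_m}(n)$ belongs to $M$, so $y$ avoids it from some $m\ge2$. In particular, $y$ avoids $T_{p_m}$ from $m$. By (b), some $q\le p_m$ forces that $y$ avoids each $\dot S_j$ from $m$. Below $m$, it forces $\dot S_j$ to agree with $S_j$. Thus $q$ is as required.

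For random forcing, let $T_p(n)$ be the set of all $a$ such that the event $a\in\dot S(n)$ has conditional probability greater than $2^{-n}$ given $p$. Then (b) holds because $\sum_{n\ge m}2^{-n}<1$. Part (a) follows from the Borel--Cantelli lemma, since $y$ evades $T_p$ for the trivial condition $p$.

Now consider $\mathbb L(\U)$. We recall why, for every $s$ and $n$, some condition with stem $s$ decides $\dot S(n)$. Call a node good if it has this property. There are only finitely many possible values, so a node with $\U$-many good immediate successors is good. If $s$ were not good, there would be a condition with stem $s$ and no good nodes extending $s$. No extension of it could decide $\dot S(n)$, which is absurd.

Let $T_s(n)$ be the value decided in this way. It is unique, because conditions with the same stem are compatible. Put $T_p=T_s$ if $p$ has stem $s$. Each $T_s$ belongs to $M\cap\Sl_c$, and
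\begin{equation}\label{eq:limit}
 \{i:T_{s^\frown i}(n)=T_s(n)\}\in\U\qquad(n\in\N).
\end{equation}
Suppose that $y$ avoids $T_s$ from $m$. The map $i\mapsto T_{s^\frown i}$ is in $M$, and hence so is a slalom witnessing the tameness of $\U$ for this map. Since $y$ covers $M$, there is $k$ such that $y$ avoids $T_{s^\frown i}$ from $k$ for $\U$-many $i$. Applying \eqref{eq:limit} for $m\le n<k$, we see that $y$ avoids $T_{s^\frown i}$ from $m$ for $\U$-many $i$.

We can therefore prune any condition $p$ with stem $s$, level by level, to a condition $q$ such that $y$ avoids $T_t$ from $m$ whenever $s\subseteq t\in q$. An extension of $q$ with stem $t$ can force $y(n)\in\dot S(n)$ only if $y(n)\in T_t(n)$. Hence $q$ forces that $y$ avoids $\dot S$ from $m$, which proves (b). Since $y$ evades every $T_s$, part (a) follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
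We use a countable support iteration of length $\omega_2$ of proper forcings of size at most $\aleph_1$, with intermediate models $V_\alpha$. By the standard theory \cite{Abraham}, it is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, the model $V_\alpha$ satisfies CH and $2^{\aleph_1}=\aleph_2$. Every $\omega_1$-sequence of reals in the final model belongs to some such $V_\alpha$.

For each $\alpha<\omega_2$ of cofinality $\omega_1$, we force as follows.
\begin{itemize}
\item At stage $\alpha$, use the $\sigma$-closed forcing $([\N]^\omega,\subseteq^*)$. It adds a selective ultrafilter $\V_\alpha$.
\item At stage $\alpha+1$, use $\mathbb L(\V_\alpha)$.
\item At stage $\alpha+2$, add a random real.
\item At stage $\alpha+3$, take an asymptotically independent family in $V_{\alpha+3}$, extend it there to a tame ultrafilter $\U$ by Lemma~\ref{lem:ultrafilter}, and use $\mathbb L(\U)$.
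\end{itemize}
All other iterands are trivial. Condition \eqref{eq:asind} is absolute, so the usual bookkeeping ensures that every asymptotically independent family of the final model is treated. This gives (P3). The random reals give (P2). Lemmas~\ref{lem:selective} and~\ref{lem:preserving}, together with \eqref{eq:preservation}, show that the $\aleph_1$ elements of $\Sigma$ in the ground model witness (P4).

Statement (P1) is proved as in the Mathias model \cite[Section~11.8]{Blass}. Let $\mathcal D_\xi$, $\xi<\omega_1$, be dense open subsets of $([\N]^\omega,\subseteq^*)$ in the final model. The standard reflection argument gives $\alpha$ of cofinality $\omega_1$ such that every $\mathcal D_\xi\cap V_\alpha$ belongs to $V_\alpha$ and is dense there. Then $\V_\alpha$ meets every $\mathcal D_\xi$, and the pseudo-intersection of $\V_\alpha$ added at the next stage lies in $\bigcap_\xi\mathcal D_\xi$.
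\end{proof}

\section{An abstract dichotomy for bounded sequences}\label{sec:dichotomy}

No topological space is involved in this section. The following theorem will be applied to the restrictions of continuous functions to a countable set.

\begin{theorem}\label{thm:dichotomy}
Assume \textup{(P1)--(P3)} and let $A\subseteq[-1,1]^\N$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a block sequence $(\mu_n)$ on $\N$ such that $\mu_n(u)\to0$ for every $u\in A$.
\item There are $u_\xi\in A$ and pairs of disjoint closed intervals $I_\xi^{-1},I_\xi^{1}$, for $\xi<\omega_1$, with the following property. For every $z\in\{-1,1\}^{\omega_1}$ there is an infinite set $B_z\subseteq\N$ such that, for each $\xi$,
\[
 u_\xi(i)\in I_\xi^{z(\xi)}\quad\text{for all but finitely many }i\in B_z.
\]
\end{enumerate}
\end{theorem}

Two ideas in the proof have well-known precedents. Haydon, Levy and Odell \cite{HLO} obtained non-separable measures from the absence of weak$^*$ convergent block sequences. The passage from such measures to independent families, through Maharam's theorem and a $\Delta$-system argument, goes back to Haydon \cite{Haydon77}; see also Plebanek \cite{Plebanek}. Here we must also make sure that the resulting measure is the limit of a \emph{sequence} of measures on $\N$.

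Let $Q=[-1,1]^{\omega_1}$. A family $u=(u_\xi)_{\xi<\omega_1}$ in $A$ is regarded as a map $u:\N\to Q$. Call a Radon probability measure on $Q$ \emph{$u$-accessible} if it is the weak$^*$ limit of a sequence of image measures $u_*\nu_m$, where the $\nu_m$ are finitely supported probability measures on $\N$. By the Stone--Weierstrass theorem, weak$^*$ convergence of probability measures on $Q$ can be tested on the $\aleph_1$ monomials in the coordinates. Below, $dt$ is the usual measure on $2^\N$.

\begin{lemma}\label{lem:mixture}
Assume \textup{(P1)} and suppose that \textup{(i)} fails. Then there are a family $u=(u_\xi)_{\xi<\omega_1}$ in $A$ and Borel maps $t\mapsto\rho_{\xi,t}$ from $2^\N$ into the probability measures on $[-1,1]$ such that each set
\[
 H_\xi=\{t:\rho_{\xi,t}\text{ is not a Dirac measure}\}
\]
has positive measure, and the measure
\[
 \rho=\int\rho_t\,dt,\qquad\text{where }\rho_t=\bigotimes_{\xi<\omega_1}\rho_{\xi,t},
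\]
is $u$-accessible.
\end{lemma}

\begin{proof}
Partition $\N$ into finite sets $F_n$, where $F_n$ is identified with the set of all functions from $\{0,1\}^n$ to $\{-1,1\}$. Let $\lambda_n$ be the uniform probability on $F_n$. Since $\cont\ge\aleph_2$, we can choose distinct $s_\xi\in2^\N$ for $\xi<\omega_2$. Define
\[
 \varepsilon_\xi(a)=a(s_\xi|n)\qquad(a\in F_n).
\]
If $\xi\ne\eta$, then $\lambda_n(\varepsilon_\xi\varepsilon_\eta)=0$ for large $n$. Every subsequence of $(\varepsilon_\xi\lambda_n)_n$ is a block sequence. Since (i) fails, each set
\[
 \mathcal D_\xi=\Bigl\{b\in[\N]^\omega:\liminf_{n\in b}|\lambda_n(\varepsilon_\xi v)|>0\text{ for some }v\in A\Bigr\}
\]
is dense in $([\N]^\omega,\subseteq^*)$.

We pass temporarily to a generic extension $V[\V]$ by this partial order. By (P1) it contains no new $\omega_1$-sequences of elements of $V$. In particular, $\omega_1$ and $\omega_2$ are preserved and $\V$ is an ultrafilter. Regard $\lambda=\lim_{n\to\V}\lambda_n$ as a Radon measure on $\beta\N$. The functions $\varepsilon_\xi$ are orthonormal in $L_2(\lambda)$, and by genericity there are $u_\xi\in A$ with
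\begin{equation}\label{eq:correlation}
 \lambda(\varepsilon_\xi u_\xi)\ne0\qquad(\xi<\omega_2).
\end{equation}
By Maharam's theorem \cite{Maharam}, the measure algebra generated by all these functions embeds, preserving measure, into the measure algebra of $2^{\omega_2}$. Hence there are Baire functions $\widehat u_\xi,\widehat\varepsilon_\xi:2^{\omega_2}\to[-1,1]$ with the same finite-dimensional joint distributions as $u_\xi,\varepsilon_\xi$. Each $\widehat u_\xi$ depends on a countable set $R_\xi\subseteq\omega_2$ of coordinates.

Fodor's lemma, applied to the ordinals of cofinality $\omega_1$, gives $\beta<\omega_2$ such that $R_\xi\cap\xi\subseteq\beta$ for $\aleph_2$ many $\xi$. The set $\beta$ is the union of an increasing $\omega_1$-chain of countable sets. So one countably infinite set $R$ contains $R_\xi\cap\xi$ for $\aleph_2$ many $\xi$. Among these indices choose a set $\Gamma$ of size $\aleph_1$ such that $R_\eta\subseteq\xi$ whenever $\eta<\xi$ are in $\Gamma$. Then the sets $R_\xi\setminus R$, $\xi\in\Gamma$, are pairwise disjoint.

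The separable space $L_2(2^R)$ is orthogonal to all but countably many $\widehat\varepsilon_\xi$. Remove the exceptional indices from $\Gamma$. By \eqref{eq:correlation}, no $\widehat u_\xi$ with $\xi\in\Gamma$ belongs to $L_2(2^R)$. For $t\in2^R$, let $\rho_{\xi,t}$ be the distribution of $\widehat u_\xi(t,\cdot)$ on $2^{\omega_2\setminus R}$. Identify $R$ with $\N$ and $\Gamma$ with $\omega_1$. Then every $H_\xi$ has positive measure, and Fubini's theorem gives
\begin{equation}\label{eq:moments}
 \lim_{n\to\V}\lambda_n(\varphi\circ u)=\int\rho_t(\varphi)\,dt
 \qquad\text{for every monomial }\varphi.
\end{equation}

The family $u$ and a family of Borel codes for the maps $t\mapsto\rho_{\xi,t}$ are $\omega_1$-sequences of reals, so they belong to $V$. By (P1), the infinite sets $b$ along which all the sequences $(\lambda_n(\varphi\circ u))_n$ converge form a dense set in $V$. One such $b$ belongs to $\V$, and the limits along $b$ are then given by \eqref{eq:moments}. Thus, in $V$, the sequence $(u_*\lambda_n)_{n\in b}$ converges to $\rho$.
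\end{proof}

\begin{lemma}\label{lem:fibre}
Assume \textup{(P1)} and \textup{(P2)}, and let $u$, $\rho_t$ and $H_\xi$ be as in Lemma~\ref{lem:mixture}. There is a point $t$ which belongs to uncountably many $H_\xi$ and for which $\rho_t$ is $u$-accessible.
\end{lemma}

\begin{proof}
The set of $u$-accessible measures is sequentially closed. Indeed, let $\sigma_k\to\sigma$ and $\lim_mu_*\nu_{k,m}=\sigma_k$. For each monomial $\varphi$, choose $h_\varphi\in\N^\N$ such that $|\nu_{k,m}(\varphi\circ u)-\sigma_k(\varphi)|<1/k$ for $m\ge h_\varphi(k)$. Since $\mathfrak b>\aleph_1$, some $h$ eventually dominates every $h_\varphi$. Then $u_*\nu_{k,h(k)}\to\sigma$.

Let $u_*\nu_m\to\rho$. If $g\in C(Q)$ is non-negative and $\rho(g)=1$, then the normalizations of the measures $(g\circ u)\nu_m$ show that $g\rho$ is accessible. Since $C(Q)$ is dense in $L_1(\rho)$, every probability measure absolutely continuous with respect to $\rho$ is accessible. This applies to
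\[
 \rho^{t,k}=2^k\int_{\{s:\,s|k=t|k\}}\rho_s\,ds\le2^k\rho.
\]
By the martingale convergence theorem, for each monomial $\varphi$ we have $\rho^{t,k}(\varphi)\to\rho_t(\varphi)$ for almost every $t$. So $\rho_t$ is accessible for every $t$ outside a union of $\aleph_1$ null sets.

For $\alpha<\omega_1$, let $H^\alpha$ have the largest measure among the unions of countably many $H_\xi$ with $\xi\ge\alpha$. These sets have positive measure and decrease modulo null sets. Their measures are constant from some $\alpha_0$ on, so $H^{\alpha_0}\setminus H^\alpha$ is null for $\alpha\ge\alpha_0$. By (P2), no set of positive measure is covered by $\aleph_1$ null sets. Any $t\in H^{\alpha_0}$ outside all the null sets mentioned is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that (i) fails, take $t$ from Lemma~\ref{lem:fibre}, and keep only the indices $\xi$ with $t\in H_\xi$. After reindexing, we have $u_\xi\in A$ and finitely supported probability measures $\nu_m$ such that $u_*\nu_m$ converges to a product $\bigotimes_{\xi<\omega_1}\sigma_\xi$ in which no factor is a Dirac measure.

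Choose disjoint closed intervals $I_\xi^{-1},I_\xi^1\subseteq\R$ of positive $\sigma_\xi$-measure whose endpoints are $\sigma_\xi$-null, and put $C_\xi^{\pm1}=u_\xi^{-1}(I_\xi^{\pm1})$. For every $z\in\{-1,1\}^{\omega_1}$ and every finite $J$,
\[
 \lim_m\nu_m\Bigl(\bigcap_{\xi\in J}C_\xi^{z(\xi)}\Bigr)=\prod_{\xi\in J}\sigma_\xi\bigl(I_\xi^{z(\xi)}\bigr).
\]
The corresponding formula holds for the complements as well. There is $\eta>0$ such that both intervals have measure at least $\eta$ for infinitely many $\xi$. A given $i\in\N$ lies outside one of the sets $C_\xi^{\pm1}$ for each $\xi$. Hence $\limsup_m\nu_m(\{i\})\le(1-\eta)^k$ for every $k$, and so $\nu_m(\{i\})\to0$.

Thus $(C_\xi^{z(\xi)})_{\xi<\omega_1}$ is asymptotically independent for every $z$, and (P3) provides $B_z$.
\end{proof}

\section{Proof of main Theorem \ref{thm:main}}\label{sec:main}

Let $D$ be an infinite subset of a Tychonoff space $X$. By regularity, $D$ contains points $d_i$, $i\in\N$, with pairwise disjoint open neighbourhoods $O_i$. Choose continuous functions $e_i:X\to[0,1]$ such that $e_i(d_i)=1$ and $e_i=0$ outside $O_i$. The next lemma is a variant of the criteria used in \cite{KS18,BKS19}.

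\begin{lemma}\label{lem:criterion}
Let $(\mu_n)$ be a block sequence on $\{d_i:i\in\N\}$ such that
\[
 Z_0=\{f\in C(X):\mu_n(f)\to0\}
\]
is dense in $C_p(X)$, and let $Z=\bigcap_n\ker\mu_n$. Then $C_p(X)/Z$ is isomorphic to an infinite-dimensional subspace of $\R^\N$.
\end{lemma}

\begin{proof}
Put $g_n=\sum_i\operatorname{sgn}(\mu_n(\{d_i\}))e_i$. Then $\|g_n\|_\infty=1$, $\mu_m(g_n)=\delta_{mn}$, and at each point of $X$ at most one $g_n$ is non-zero. For $f\in Z_0$, the series $\sum_n\mu_n(f)g_n$ converges uniformly and $f-\sum_n\mu_n(f)g_n\in Z$.

Let $\nu\in L(X)$ vanish on $Z$. Only finitely many of the numbers $\nu(g_n)$ are non-zero, and the continuous functional $\nu-\sum_n\nu(g_n)\mu_n$ vanishes on $Z_0$. By density it is zero. Hence $Z^\perp=\operatorname{span}\{\mu_n:n\in\N\}$.

The space $C_p(X)$ carries its weak topology, so the quotient topology of $C_p(X)/Z$ is $\sigma(C(X)/Z,Z^\perp)$; see \cite[Chapter~8]{Jarchow}. Therefore $f+Z\mapsto(\mu_n(f))_n$ is an isomorphism onto a subspace of $\R^\N$, and this subspace contains all unit vectors.
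\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:model}, it is enough to derive the statement from (P). We begin with $C_p(X)$. Apply Theorem~\ref{thm:dichotomy} to
\[
 A=\{(f(d_i))_{i\in\N}:f\in C_b(X),\ \|f\|_\infty\le1\}.
\]
In case (i), we get a block sequence for which $Z_0$ contains the dense subspace $C_b(X)$, and Lemma~\ref{lem:criterion} applies.

Suppose that (ii) holds. Take a continuous function on $X$ representing $u_\xi$, and compose it with a continuous map $\R\to[-1,1]$ equal to $\pm1$ on $I_\xi^{\pm1}$. This gives continuous functions $v_\xi:X\to[-1,1]$ such that, for every $z$ and every $\xi$,
\begin{equation}\label{eq:patterns}
 v_\xi(d_i)=z(\xi)\quad\text{for all but finitely many }i\in B_z.
\end{equation}
Let $(y_\xi)_{\xi<\omega_1}$ be as in (P4). For $n\in\N$ and $a\in\Sigma_n$, define
\[
 z_{n,a}(\xi)=(-1)^{a\cdot y_\xi(n)}\qquad(\xi<\omega_1),
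\]
where the dot is the standard bilinear form on $\Sigma_n$. For each $\xi$ and $n$, let $h_\xi(n)$ exceed all the exceptional integers in \eqref{eq:patterns} for the finitely many patterns $z_{n,a}$, $a\in\Sigma_n$. Since $\mathfrak b>\aleph_1$, some $h$ eventually dominates every $h_\xi$. Choose pairwise distinct integers $i(n,a)\in B_{z_{n,a}}$ with $i(n,a)\ge h(n)$, and put $x_{n,a}=d_{i(n,a)}$. Then, for each $\xi$ and all sufficiently large $n$,
\begin{equation}\label{eq:characters}
 v_\xi(x_{n,a})=(-1)^{a\cdot y_\xi(n)}\qquad(a\in\Sigma_n).
\end{equation}
We claim that Lemma~\ref{lem:criterion} applies to the block sequence
\[
 \mu_n=\frac1{|\Sigma_n|}\sum_{a\in\Sigma_n}\delta_{x_{n,a}}.
\]
Since $Z_0$ is a linear space, it suffices to find, for each $x\in X$ and each finite $F\subseteq X\setminus\{x\}$, an element of $Z_0$ which vanishes on $F$ but not at $x$.

Take a continuous $g:X\to[0,1]$ with $g(x)=1$ and $g|_F=0$, and consider the Fourier coefficients
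\[
 \widehat g_n(w)=\frac1{|\Sigma_n|}\sum_{a\in\Sigma_n}g(x_{n,a})(-1)^{a\cdot w}\qquad(w\in\Sigma_n).
\]
By Parseval's identity, $\sum_w|\widehat g_n(w)|^2\le1$. Hence
\[
 S(n)=\{w\in\Sigma_n:|\widehat g_n(w)|>2^{-n/2}\}
\]
defines an element of $\Sl_1$. Choose $\xi$ such that $y_\xi$ evades $S$. By \eqref{eq:characters}, for large $n$ we have
\[
 |\mu_n(gv_\xi)|=|\widehat g_n(y_\xi(n))|\le2^{-n/2},
 \qquad \mu_n\bigl(g(1-v_\xi^2)\bigr)=0.
\]
So $gv_\xi$ and $g(1-v_\xi^2)$ belong to $Z_0$. Both vanish on $F$, and they cannot both vanish at $x$. This proves the claim, and with it the assertion for $C_p(X)$.

If all compact subsets of $X$ are finite, then $C_k(X)=C_p(X)$. Otherwise, let $K\subseteq X$ be infinite and compact. Every element of $C(K)$ extends to an element of $C_b(X)$ with the same norm, so the restriction map $C_k(X)\to C(K)$ is a continuous open surjection. By Rosenthal's theorem, $c_0$ or $\ell_2$ is then a quotient of $C_k(X)$.
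\end{proof}

\section{Proofs of Theorem \ref{thm:example} and corollaries}\label{sec:example}

Until the proof of Theorem~\ref{thm:example} is complete, we assume $\cov(\mathcal M)=\cont$. Thus fewer than $\cont$ comeagre subsets of a non-empty Polish space always have a common point. Earlier requirements will be protected by a counting argument with almost disjoint families, as in Haydon's construction \cite{Haydon81}. Lemma~\ref{lem:step} converts localized limits of measures into a difference of two Dirac measures, a mechanism used under $\diamondsuit$ by Kania and K\k{a}kol \cite{KK}.

We identify $\ell_\infty^*$ with the bounded finitely additive measures on $\mathcal P(\N)$ and write $\theta|_U=\theta(\,\cdot\cap U)$. Limits in $\ell_\infty^*$ are weak$^*$ limits. Points $x\in\beta\N$ are ultrafilters, and $\delta_x\in\ell_\infty^*$. A set is \emph{positive} for a filter if it meets every member of the filter.

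An \emph{approximation} is a triple $(\A,Y,\Theta)$ of sets of size less than $\cont$ such that:
\begin{itemize}
\item $\A$ is a subalgebra of $\mathcal P(\N)$ containing the finite sets;
\item $\N\subseteq Y\subseteq\beta\N$, and $\A$ separates the points of $Y$;
\item $\Theta\subseteq\ell_\infty^*$, and every member of $\Theta$ vanishes on $\A$.
\end{itemize}
An \emph{extension} of it is an approximation $(\A',Y',\Theta')$ whose three components contain the given ones and have size at most $|\A|+|Y|+|\Theta|$.

\begin{lemma}\label{lem:ad}
Let $(\A,Y,\Theta)$ be an approximation, let $A_n\in\A$ be pairwise disjoint, and let $\G$ be a free filter on $\N$ with a base of size less than $\cont$. There is a $\G$-positive set $b$ such that the sets $R_k=\bigcup\{A_n:n\in b,\ n\ge k\}$ satisfy
\begin{equation}\label{eq:tails}
 \lim_k|\theta|(R_k)=0\qquad(\theta\in\Theta\cup\{\delta_y:y\in Y\}).
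\end{equation}
Let $\A'$ be generated by $\A$ and some sets of the form $B=\bigcup_{n\in b}B_n$, where $B_n\in\A$ and $B_n\subseteq A_n$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $E\in\A'$ and every $k$ there is $E'\in\A$ with $E\triangle E'\subseteq R_k$, and all members of $\Theta$ vanish on $\A'$;
\item if $x\in\beta\N$ contains one of the new generators $B$ but no $A_n$, then $\A'$ separates $x$ from every point of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Polish space of injections $h:2^{<\omega}\to\N$. For each $G\in\G$, comeagrely many $h$ map infinitely many levels of $2^{<\omega}$ into $G$. Choose $h$ which does so for all members of a base of $\G$. The images of the branches form an almost disjoint family of $\cont$ many $\G$-positive sets $b$. For fixed $\theta$, the limit in \eqref{eq:tails} is a non-negative bounded function of $b$ which is additive on almost disjoint sets. So it is non-zero for only countably many members of the family. Hence some member satisfies \eqref{eq:tails}.

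The first assertion of (i) holds for the generators and is preserved by Boolean operations. The second follows from it and \eqref{eq:tails}. For (ii), let $y\in Y$. If $B\notin y$, then $B$ separates $x$ from $y$. If $B\in y$, then \eqref{eq:tails} shows that some $A_n$ belongs to $y$, and this set separates them.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(\A,Y,\Theta)$ be an approximation and let $(\mu_n)$ be a block sequence on $Y$. There is an extension $(\A',Y\cup\{x_0,x_1\},\Theta')$, with distinct $x_0,x_1\notin Y$, such that $x_0\cap\A=x_1\cap\A$ and
\begin{equation}\label{eq:glue}
 \delta_{x_0}(f)=\delta_{x_1}(f)\quad
 \text{for every $f\in\ell_\infty$ annihilated by $\Theta'$ and by all $\mu_n$.}
\end{equation}
\end{lemma}

\begin{proof}
We may pass to a subsequence and change signs. We first arrange that there are pairwise disjoint $A_n\in\A$ such that
\begin{equation}\label{eq:disjointify}
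 \tau_n:=\mu_n|_{A_n}\ge0,\qquad\|\tau_n\|\ge\tfrac14,\qquad
 |\mu_m|(A_n)\le2^{-n-1}\quad(m\ne n).
\end{equation}
Let $\lambda$ be the limit of $(|\mu_m|)$ along a free ultrafilter. For $y\in Y$, put $\lambda_y=\inf\{\lambda(E):E\in\A\cap y\}$. Since $\A$ separates $Y$, we have $\sum_y\lambda_y\le1$. Hence $\sum_{y\in\supp\mu_m}\lambda_y\to0$.

Suppose that $m_k$ and $A_k$ have been chosen for $k<n$, with $\lambda(A_k)<2^{-k-1}$. Choose $m_n$, larger than the previous indices, such that
\[
 |\mu_{m_n}|(A_k)<2^{-k-1}\quad(k<n),\qquad
 \sum_{y\in\supp\mu_{m_n}}\lambda_y<2^{-n-1}.
\]
There is $E\in\A$ with $\lambda(E)<2^{-n-1}$, $|\mu_{m_n}|(E)=1$ and $|\mu_{m_k}|(E)=0$ for $k<n$. Put $A_n=E\setminus\bigcup_{k<n}A_k$. Then $|\mu_{m_n}|(A_n)\ge1/2$. After reindexing, changing signs and shrinking each $A_n$ within $\A$, we obtain \eqref{eq:disjointify}.

Put $\kappa_n=\mu_n-\tau_n$. Any free ultrafilter contains a free filter $\G$, with a base of size at most $|\A|$, along which $\tau_n(U)$ and $\kappa_n(U)$ converge for every $U\in\A$. Fix such a filter and let
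\[
 \tau(U)=\lim_{n\to\G}\tau_n(U)\qquad(U\in\A).
\]
Then $\tau(\N)\ge1/4$, and $\tau(A_n)=0$ for every $n$. Take $b$ from Lemma~\ref{lem:ad}.

Since $\tau_n$ is finitely supported, there is a finite family $\A_n\subseteq\A$ of subsets of $A_n$, containing $\emptyset$, such that each $U\in\A$ agrees with a member of $\A_n$ up to a $\tau_n$-null set. Choose disjoint $B_n^0,B_n^1\in\A_n$, for $n\in b$, so that all the sets
\[
 b(U,i)=\{n\in b:\tau_n(B_n^i\triangle U)=0,\ B_n^{1-i}=\emptyset\}
 \qquad(U\in\A,\ i=0,1)
\]
are $\G$-positive. This is possible because, for fixed $U$, $i$ and $G\in\G$, the choices with $b(U,i)\cap G\ne\emptyset$ form a dense open subset of a countable product of finite sets. Let $\V(U,i)$ be an ultrafilter containing $\G$ and $b(U,i)$.

Put $B^i=\bigcup_{n\in b}B_n^i$, and let $\A'$ be generated by $\A$, $B^0$ and $B^1$. Each $E\in\A'$ can be written as
\[
 E=(E_0\cap B^0)\cup(E_1\cap B^1)\cup\bigl(E_2\setminus(B^0\cup B^1)\bigr),
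 \qquad E_0,E_1,E_2\in\A,
\]
and the definition of $b(U,i)$ gives
\begin{equation}\label{eq:local}
 \lim_{n\to\V(U,i)}\tau_n(E)=\tau(E_i\cap U)+\tau(E_2\setminus U).
\end{equation}
By \eqref{eq:tails} and \eqref{eq:disjointify}, $|\kappa_n|(R_k)\le2^{-k}$ for all $n$ and $k$. So Lemma~\ref{lem:ad}(i) shows that $\kappa_n(E)$ converges along $\G$ for every $E\in\A'$. Define the following elements of $\ell_\infty^*$:
\[
 \tau^i=\lim_{n\to\V(\N,i)}\tau_n,\qquad
 \sigma_U=\lim_{n\to\V(U,0)}\mu_n-\lim_{n\to\V(U,1)}\mu_n.
\]
On $\A'$ the contributions of $\kappa_n$ to $\sigma_U$ cancel. Hence \eqref{eq:local} yields
\begin{equation}\label{eq:sigma}
 \tau^i(E)=\tau(E_i),\qquad
 \sigma_U(E)=(\tau^0-\tau^1)(E\cap U)\qquad(E\in\A',\ U\in\A).
\end{equation}

Let $z$ be an ultrafilter of $\A$ containing all sets of full $\tau$-measure. For $U\in z$ we have $\tau^i(U\cap B^i)=\tau(U)>0$. So there are $x_i\in\beta\N$ extending $z\cup\{B^i\}$. The set $B^0$ separates $x_0$ from $x_1$. No $A_n$ belongs to $z$, so by Lemma~\ref{lem:ad}(ii) the algebra $\A'$ separates each $x_i$ from every point of $Y$.

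Direct $z$ by reverse inclusion, and let $(\rho^0,\rho^1)$ be a cluster point of the net of pairs of charges
\[
 \bigl(\tau^0|_U/\tau(U),\ \tau^1|_U/\tau(U)\bigr)\qquad(U\in z).
\]
By \eqref{eq:sigma}, for $E\in\A'$ the value $\rho^i(E)$ is $1$ if $E_i\in z$ and $0$ otherwise. That is, $\rho^i$ agrees with $\delta_{x_i}$ on $\A'$. Together with Lemma~\ref{lem:ad}(i), this shows that all members of
\[
 \Theta'=\Theta\cup\{\sigma_U-(\tau^0-\tau^1)|_U:U\in\A\}
 \cup\{\rho^0-\delta_{x_0},\ \rho^1-\delta_{x_1}\}
\]
vanish on $\A'$.

Finally, let $f$ be as in \eqref{eq:glue}. Then $\sigma_U(f)=0$, so $\tau^0(f1_U)=\tau^1(f1_U)$ for every $U\in\A$. Therefore $\delta_{x_0}(f)=\rho^0(f)=\rho^1(f)=\delta_{x_1}(f)$.
\end{proof}

The final space will not be compact, so we also need to rule out unwanted continuous functions.

\begin{lemma}\label{lem:separation}
Let $(\A,Y,\Theta)$ be an approximation, and let $P,P'\subseteq\N$ be disjoint sets such that no member of $\A$ contains $P$ and misses $P'$. There are $x,x'\in\beta\N$ and an extension $(\A',Y\cup\{x\},\Theta')$ with $x\notin Y$, $P\in x$, $P'\in x'$ and $\delta_x-\delta_{x'}\in\Theta'$.
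\end{lemma}

\begin{proof}
By compactness of the Stone space of $\A$, there is an ultrafilter $z$ of $\A$ whose members all meet both $P$ and $P'$. It contains the cofinite sets, so these intersections are infinite. For each $U\in z$, comeagrely many pairs of injective sequences $(a_n)$ in $P$ and $(a_n')$ in $P'$ make the set $G_U=\{n:a_n,a_n'\in U\}$ infinite. Choose one pair which works for all $U\in z$.

Apply Lemma~\ref{lem:ad} to $A_n=\{a_n,a_n'\}$ and to the free filter $\G$ generated by the sets $G_U$. Let $\A'$ be generated by $\A$ and $B=\bigcup_{n\in b}A_n$. Let $x$ and $x'$ be the limits in $\beta\N$ of $(a_n)$ and $(a_n')$ along an ultrafilter containing $\G$ and $b$. Both extend $z\cup\{B\}$, so they agree on $\A'$. Put $\Theta'=\Theta\cup\{\delta_x-\delta_{x'}\}$. By Lemma~\ref{lem:ad}, this defines an extension and $x\notin Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
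We build an increasing chain of approximations $(\A_\alpha,Y_\alpha,\Theta_\alpha)$, $\alpha<\cont$, of size at most $|\alpha|+\aleph_0$, taking unions at limit stages. Start with the finite--cofinite algebra, $Y_0=\N$ and $\Theta_0=\emptyset$. Each point is declared \emph{accepted} or \emph{rejected} when it is introduced, and the points of $\N$ are accepted. At a successor stage we perform one of the following tasks.
\begin{enumerate}[label=(\alph*)]
\item Apply Lemma~\ref{lem:step} to a given block sequence, and accept both new points.
\item Apply Lemma~\ref{lem:step} to a given block sequence, and reject both new points.
\item Given disjoint $P,P'\subseteq\N$, apply Lemma~\ref{lem:separation} if its hypothesis holds, and accept the new point.
\end{enumerate}
Let $\A$, $Y$ and $\Theta$ be the unions along the chain. Since $\cont^{\aleph_0}=\cont$ and $\operatorname{cf}\cont>\aleph_0$, we can arrange that every block sequence on $Y$ is treated cofinally often in both (a) and (b), and that every pair $P,P'$ is considered in (c).

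Give $Y$ the topology with base $\{y\in Y:E\in y\}$, $E\in\A$. It is Hausdorff and zero-dimensional, and $\N$ is dense in it. Let $X$ be the subspace of accepted points.

Let $D=\{d_n:n\in\N\}\subseteq X$ be enumerated without repetitions, and let $x_0,x_1$ be introduced at a stage devoted to $(\delta_{d_n})$. Then $x_0\in\overline D\setminus D$, the closure being taken in $Y$. Otherwise some $E\in\A$ would belong to $x_0$ but neither to $x_1$ nor to any $d_n$, and $f=1_E$ would violate \eqref{eq:glue}. Task (a) therefore shows that $X$ is countably compact. Task (b) shows that $\overline D\not\subseteq X$, so $D$ lies in no compact subset of $X$. Thus all compact subsets of $X$ are finite, and $C_k(X)=C_p(X)$.

Let $f\in C(X)$. It is bounded, because $X$ is countably compact. For $s<t$, the sets $\{n\in\N:f(n)\le s\}$ and $\{n\in\N:f(n)\ge t\}$ have disjoint closures in $X$. They are separated by a member of $\A$, since otherwise task (c) would have produced a point of $X$ in both closures. It follows that $f|_\N$ is a uniform limit of $\A$-simple functions, and hence of $\A_\alpha$-simple functions for some $\alpha<\cont$. In particular, $\Theta$ annihilates $f|_\N$. Note also that $f(x)=\delta_x(f|_\N)$ for $x\in X$.

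Suppose now that $C_p(X)/Z$ is an infinite-dimensional separable quotient. Then $W=Z^\perp\subseteq L(X)$ is infinite-dimensional. Representatives $f_k\in C(X)$, $k\in\N$, of a countable dense subset of the quotient separate the elements of $W$. Choose $\alpha<\cont$ such that every $f_k|_\N$ is a uniform limit of $\A_\alpha$-simple functions.

The elements of $W$ whose supports miss a given finite set form a subspace of finite codimension. Hence $W$ contains a block sequence $(\mu_n)$. At some stage after $\alpha$, task (a) for this sequence produces distinct points $x_0,x_1\in X$ which agree on $\A_\alpha$. By \eqref{eq:glue}, $f(x_0)=f(x_1)$ for every $f\in Z$. So $\delta_{x_0}-\delta_{x_1}$ is a non-zero element of $W$. But it annihilates every $f_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
Both the Continuum Hypothesis and Martin's Axiom imply $\cov(\mathcal M)=\cont$. Every metrizable quotient of $C_p(X)$ is separable, because $C_p(X)$ has countable cellularity. So Theorem~\ref{thm:example} gives negative answers to all the questions under either axiom, while Theorem~\ref{thm:main} gives a model in which all the answers are positive.
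\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
We use the two cases in the proof of Theorem~\ref{thm:main}. Since $C(X)=C_b(X)$, case (i) gives the Josefson--Nissenzweig property, and \cite[Theorem~1]{BKS19} gives a complemented copy of $(c_0)_p$.

In case (ii), let $v=(v_\xi)_{\xi<\omega_1}:X\to[-1,1]^{\omega_1}$. By \eqref{eq:patterns}, $v$ takes the value $z$ at every accumulation point of $\{d_i:i\in B_z\}$. Hence $v(X)\supseteq\{-1,1\}^{\omega_1}$. By Tietze's theorem, a continuous surjection $\{-1,1\}^{\omega_1}\to[0,1]^{\omega_1}$ extends continuously to $[-1,1]^{\omega_1}$. The composition of this extension with $v$ maps $X$ onto $[0,1]^{\omega_1}$.
\end{proof}

\end{document}
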